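# On the developable surfaces which can be laid through a given boundary

Claude

*Autonomous unpublished manuscript*

**§1.** A developable surface depends locally on arbitrary functions. Euler exhibited these functions, and in his third solution he obtained the surface from two given curves, as the shadow enveloped by their common tangent planes. A sheet of paper, however, is not usually one such envelope. It may contain plane regions, from which the generators depart in several directions, and even a smooth sheet may have infinitely many of them. It is therefore natural to ask how much freedom remains once the whole edge of the sheet is fixed in space, while its shape in the plane is left unknown. We consider this question in every dimension and codimension:

*Given a closed submanifold Γ of Euclidean space, to find all compact developable submanifolds whose boundary is Γ.*

**§2.** For curves in ℝ³ the question was posed by Alberich-Carramiñana, Amorós and Coltraro [1]. They showed that a curve satisfying certain generic conditions bounds only finitely many developables *whose mean curvature vanishes nowhere in the interior*. This hypothesis excludes the plane regions.

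For graphs, the question is the Dirichlet problem for det D²v = 0. Its convex solution is the convex envelope of the data [2], but without convexity there is no comparison principle. For convex hulls of algebraic varieties, the role of the multitangent planes is described by Ranestad and Sturmfels [9].

We shall assume neither convexity, nor constant rank of the Gauss map, nor any bound on the topology.

**§3.** Let 2 ≤ n < N, and let Γ ⊂ ℝᴺ be a compact C¹ submanifold of dimension n − 1, without boundary and not necessarily connected. A *manifold spanning* Γ is a compact n-manifold M with an immersion f : M → ℝᴺ, of class C¹ up to the boundary, which maps ∂M diffeomorphically onto Γ. Two such immersions are identified if they differ by a reparametrization.

Write T(x) for the affine tangent n-plane at x. We call f *developable* if it has the following property.

> **(D)** For every open V ⊂ M ∖ ∂M and every x ∈ V, the point f(x) lies in the convex hull of the points f(z) with z ∈ ∂V and T(z) = T(x).

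Here ∂V is the frontier of V in M. We show in §§6–9 that (D) holds whenever every interior point lies on a generator with constant tangent plane. For f of class C² in the interior, it is equivalent to the degeneracy of the Gauss map.

An affine n-plane Π *touches* Γ at s if it contains the affine tangent space of Γ at s. Define the *shadow* of Γ by

$$
\mathcal K=\bigcup_{\Pi}\operatorname{conv}\{s\in\Gamma:\ \Pi\text{ touches }\Gamma\text{ at }s\}.
$$

**§4. Theorem.** *Let Γ be real analytic, or more generally C¹ and subanalytic.*

I. *A manifold spanning Γ is developable if and only if f(M) ⊂ 𝒦.*

II. *There are only finitely many developable manifolds spanning Γ, all topological types being counted together.*

III. *Each of them consists of finitely many analytic pieces, and its image is subanalytic. If Γ is semialgebraic, so is the image.*

In particular, the equation det D²v = 0 with analytic boundary data has only finitely many classical solutions, convex or not. Likewise, an analytic boundary spans only finitely many flat n-manifolds in any codimension less than n. The examples at the end show that the analyticity, the C¹ condition at the boundary and the bound on the codimension cannot be dropped.

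The theorem has limits. It reduces existence to a finite search, but gives no simple criterion for it. It does not treat generic smooth boundaries. Nor does it settle the harder question of the least Hölder exponent for which a flat C^{1,α} surface must be developable.

**§5.** We use the following standard facts about bounded subanalytic sets and maps [6], [7]. They hold equally for semialgebraic ones.

1. The class is closed under Boolean operations, closures and projections, and hence under first-order definitions. Every surjective map has a section in the class.
2. A set can be divided into finitely many analytic manifolds on which a given map is analytic of constant rank. The dimension of the image is the greatest of these ranks.
3. Taking the closure preserves dimension. A set of dimension r is an analytic r-manifold near each of its points outside a subset of dimension less than r.
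4. A compact set has a finite triangulation, by a homeomorphism in the class, in which a given closed subset is a subcomplex.

## First Part, derived from analytical Principles

**§6.** Fix V, and call x ∈ V *good* if the conclusion of (D) holds for it. Two observations will be used repeatedly.

First, *the good points form a closed subset of V.* By Carathéodory's theorem, n + 1 points z suffice in (D). Since ∂V is compact and T is continuous, we may pass to the limit.

Secondly, put

$$
Z=\{z\in\overline V:\ T(z)=T(x)\}.
$$

This set is compact, so f(x) is a convex combination of extreme points of conv f(Z), and these belong to f(Z). A point z which lies inside a straight segment contained in Z does not give an extreme point.

It follows that *if every interior point of M lies inside a straight segment of M along which T is constant, then f is developable.* Indeed, the extreme points can then come only from ∂V.

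**§7.** Now let f be C² in the interior. The map T is then C¹, and the kernel of dT is the kernel of the second fundamental form. If dT has rank n somewhere, T is injective nearby and (D) fails.

Suppose conversely that the rank is everywhere less than n. We shall prove (D). The two local facts required go back to Chern–Lashof [4] and Hartman–Nirenberg [8], and we include their proofs.

Let U_r be the interior of the set where dT has rank r. The rank is lower semicontinuous, so the union of the U_r is dense.

*In U_r, the level sets of T are locally open pieces of affine spaces of dimension n − r.* To see this, write the manifold locally as the graph of a map v(y). Its tangent plane at y is the graph of the affine map η ↦ v(y) + Dv(y)(η − y). The derivative of this affine map with respect to y, in the direction ξ, is

$$
\eta\longmapsto D^2v(y)(\xi,\eta-y). \tag{1}
$$

By the symmetry of D²v, the common zero set of the maps (1) is the affine space

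$$
y+\ker D^2v(y), \tag{2}
$$

of dimension n − r. By the constant rank theorem, the image of dT, which is the space of the maps (1), is locally constant along a level set of T. Hence so is (2). The level set is thus an (n − r)-manifold contained in (2), and so is open in it. We call the components of these level sets *leaves*.

**§8.** *If a segment lies in a leaf of U_r except for its endpoint z, and z is an interior point of M, then dT has rank at least r at z.*

Since T is constant on the segment, a neighbourhood of the segment is the graph of a map v. Let the segment lie over the points te, 0 ≤ t ≤ 1, with z over e. Let E be a complement of ker D²v(0), so that dim E = r.

Fix a small ε > 0. For small y ∈ E, the leaf through y meets εe + E in a point y + εb(y). By the implicit function theorem b is C¹, and b(0) = e.

For fixed t < 1 and sufficiently small y, the segment from y to y + tb(y) lies in U_r. It starts in the direction of a leaf, and therefore stays in that leaf. Thus

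$$
Dv\bigl(y+tb(y)\bigr)=Dv(y).
$$

Differentiating at y = 0 gives

$$
D^2v(te)\circ\bigl(I+t\,Db(0)\bigr)=D^2v(0)\qquad\text{on }E.
$$

By continuity this also holds at t = 1. The right side is injective on E, so D²v(e) has rank at least r.

**§9.** We now show, by descending induction on r, that every point x of V ∩ U_r is good.

Draw a line through x in its leaf, and prolong it in both directions as long as it remains in V ∩ U_r. Since M is compact, we obtain two endpoints, both with tangent plane T(x).

Suppose that such an endpoint z is not on ∂V. Then z ∈ V ∖ U_r. By §8 the rank is at least r near z, and as z ∉ U_r, there are points of greater rank arbitrarily near z. So z lies in the closure of the union of the U_{r′} with r′ > r, and it is good by induction and §6. For the greatest value of r this case cannot occur, which starts the induction.

Since f(x) lies between the images of the two endpoints, x is good. By density and §6, every point of V is good, and (D) is proved.

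## Second Part, derived from the Construction of Shadows

**§10.** Taking V = M ∖ ∂M in (D), we see that f(x) is a convex combination of boundary points at which the tangent plane is T(x). This plane touches Γ at each of them. Also Γ ⊂ 𝒦. Hence *every developable manifold spanning Γ lies in 𝒦*, which is one half of assertion I.

**§11.** From now on Γ is subanalytic. We claim that *𝒦 is a compact subanalytic set of dimension at most n.*

Let A be the set of all (Π, s₀, …, s_n, λ₀, …, λ_n) such that Π touches Γ at every s_i, the λ_i are nonnegative, and ∑λ_i = 1. This set is compact and subanalytic, and 𝒦 is its image under F = ∑λ_i s_i. On any manifold contained in A we have ∑dλ_i = 0, and therefore

$$
dF=\sum\lambda_i\,ds_i+\sum(s_i-s_0)\,d\lambda_i. \tag{3}
$$

Every term on the right is parallel to Π, because ds_i is tangent to Γ at s_i and all the s_i lie in Π. So dF has rank at most n, and the claim follows from §5. The computation (3) is that of Terracini's lemma on secant varieties.

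Thus all the solutions lie in one set, which has no greater dimension than they have and is determined by Γ alone. It remains to show that they cannot wind through this set arbitrarily often.

## Third Part, derived from geometrical Principles

**§12.** Triangulate 𝒦 so that Γ is a subcomplex, and let q be the total number of simplices. Let (M, f) be any manifold spanning Γ with f(M) ⊂ 𝒦. For the moment we do not assume that it is developable.

Since f is locally injective, lifts are unique: *two continuous lifts to M of a connected subset of 𝒦 coincide if they agree at one point.*

Let Δ be an open n-simplex. It is open in 𝒦 and disjoint from Γ, so f⁻¹(Δ) is an open subset of M ∖ ∂M. The map f⁻¹(Δ) → Δ is proper, and it is a local homeomorphism by invariance of domain. It is therefore a finite covering, possibly empty, and it is trivial because Δ is simply connected.

Each lift of Δ extends continuously to the closed simplex. Indeed, its set of limit values at a boundary point is connected and lies in a fibre of f, which is finite. We call these lifts of closed n-simplices the *tiles* of M.

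The tiles are finite in number. They cover M, because the image of a nonempty open subset of M has dimension n and cannot lie in the (n − 1)-skeleton.

**§13.** If two tiles meet, then by uniqueness of lifts they agree over the whole common face of their simplices. So M is obtained from a finite list of copies of simplices of 𝒦, by declaring for each pair whether or not it is joined along its common face.

These data determine (M, f) up to a homeomorphism commuting with the maps to ℝᴺ. Between two C¹ immersions, such a homeomorphism is a C¹ diffeomorphism. Consequently, *only finitely many spanning manifolds in 𝒦 have a given number of tiles.*

Moreover f(M) is a union of closed simplices of 𝒦. With §5 and §10, this proves assertion III.

**§14.** By uniqueness of lifts, a point of M belongs to at most q tiles. Two tiles which meet have a vertex in common. So each tile meets at most (n + 1)q tiles.

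Suppose that a tile contains a point x ∈ ∂M. The smallest closed simplex containing f(x) lies in Γ. Over it, the tile agrees with the lift (f|∂M)⁻¹. So the tile contains one of the points of ∂M lying over the vertices of Γ, and there are at most q of these. Hence at most q² tiles meet ∂M.

**§15.** Now let f be developable. Give each tile the *height* max |f|², the maximum being taken over that tile. The height depends only on the underlying simplex, so it takes at most q values.

*A tile which does not meet ∂M meets a tile of greater height.* Let x be a point of the tile where the maximum is attained. Choose a neighbourhood V of x so small that f is injective on its closure, and that this closure meets only tiles containing x. By (D), f(x) is a convex combination of points f(z) ≠ f(x) with z ∈ ∂V. Since |·|² is strictly convex, one of them satisfies |f(z)|² > |f(x)|². Any tile containing this z is as required.

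Every tile is therefore joined to a tile meeting ∂M by a chain of fewer than q steps. By §14 the number of tiles is at most

$$
q^2\bigl((n+1)q\bigr)^q. \tag{4}
$$

This bound depends only on Γ. With §13 it proves assertion II.

## Application of the third Part to the converse of the second

**§16.** Let again (M, f) be any manifold spanning Γ and lying in 𝒦. We must show that it is developable. The argument of §8 is not available, because f is only C¹ where the tiles meet.

By §§12–13, M is a finite complex on which f and T are subanalytic. Now let U_r denote the set of points, interior to tiles, near which the image is an analytic manifold and dT has constant rank r. These sets are open, disjoint and subanalytic, and their union is dense.

*The set U_n is empty.* Let Δ be the open simplex under a tile. Choose a subanalytic section

$$
y\longmapsto\bigl(\Pi(y),s_i(y),\lambda_i(y)\bigr)
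$$

of F over Δ. On a dense open subset, both Δ and the section are analytic. Near a point of this subset we may suppose that λ₀ > 0. For small t of either sign, put

$$
F_t(y)=(1-t)y+t\,s_0(y).
$$

This is again a convex combination of the s_i(y). It therefore lies in 𝒦, and hence in Δ. The differential of F_t has rank n, and by (3) its image is parallel to Π(y). So the tangent plane of Δ at F_t(y) is Π(y) for all small t. As s₀(y) ≠ y, the tangent plane is constant along a segment through y, and dT has rank less than n there. Such points are dense, which proves the assertion.

**§17.** Fix r < n with U_r nonempty. Let W be the set of interior points of M which are not in the closure of any U_{r′} with r′ > r. Then W is open, it contains U_r, and T(W) has dimension r.

Call Π ∈ T(U_r) *ordinary* if T(W) is an analytic r-manifold Σ near Π, and Π is not in the closure of any T(U_{r′}) with r′ < r. The remaining planes form a set of dimension less than r. So the points of U_r with ordinary tangent plane are dense in U_r.

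*If Π is ordinary, every z ∈ W with T(z) = Π lies inside a straight segment of M along which T = Π.*

A tangent vector to the space of affine n-planes at Π′ is an affine map from Π′ to its normal space. For Π′ ∈ Σ, let L(Π′) ⊂ Π′ be the common zero set of those maps which are tangent to Σ. If x′ ∈ U_r and T(x′) = Π′, then by (1) and (2) the space L(Π′) has dimension n − r and contains f(x′).

Since T is a submersion from U_r to Σ, every plane of Σ near Π is of this form. After shrinking Σ around Π, the set

$$
\mathcal E=\{(\Pi',y):\ \Pi'\in\Sigma,\ y\in L(\Pi')\}
$$

is therefore a manifold of dimension n.

By the choice of W and Π, the set U_r is dense near z. So, by continuity, the map (T, f) sends a small neighbourhood of z into 𝓔. It is injective there, and hence open by invariance of domain. Its image therefore contains (Π, y) for all y ∈ L(Π) near f(z). Since n − r ≥ 1, this gives the required segment.

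**§18.** Fix V. We again show by descending induction on r that the points of V ∩ U_r are good.

Let x ∈ V ∩ U_r have an ordinary tangent plane, and let Z be as in §6. By §17, no point of Z ∩ V ∩ W gives an extreme point of conv f(Z). The extreme points thus come from ∂V or from V ∖ W, and the points of V ∖ W are good by induction and §6. Hence x is good.

By density and §6, all points of V ∩ U_r are good, and finally all points of V. This completes assertion I, and with it the proof of the theorem. ∎

## Consequences and Examples

**§19.** *Let Ω ⊂ ℝⁿ be a bounded domain with analytic boundary, and let g be analytic on ∂Ω. Then the problem*

$$
\det D^2v=0\ \text{ in }\Omega,\qquad v=g\ \text{ on }\partial\Omega
$$

*has only finitely many solutions in* $C^2(\Omega)\cap C^1(\overline\Omega)$*. Each is analytic outside a subanalytic set of dimension less than n.*

Indeed, the graphs are developable by §§7–9. The same holds for immersed hypersurfaces with vanishing Gauss–Kronecker curvature.

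**§20.** *If N < 2n, an analytic Γ bounds only finitely many compact smooth immersed flat n-manifolds, the flat metric not being prescribed.* By the inequality of Chern and Kuiper [3], the kernel of the second fundamental form of a flat n-manifold in ℝᴺ has dimension at least 2n − N. So §§7–9 apply.

For surfaces in ℝ³ less regularity suffices. De Lellis and Pakzad [5] proved the following for isometric immersions of plane domains of class C^{1,α}, α > 2/3: the differential is constant either near a given point or along a segment passing through it. By §6, the theorem therefore covers all spanning surfaces whose interior has local parametrizations of this kind.

**§21.** If Γ is semialgebraic, then q, and hence the number of solutions, is bounded in terms of N and the number and degrees of the polynomials defining Γ.

If the coefficients are algebraic numbers, all solutions can be listed by an algorithm. Quantifier elimination and triangulation are effective [10], so one can compute 𝒦 and its triangulation, and form all the gluings of §13 with at most (4) tiles. One then retains those which are C¹ immersed manifolds spanning Γ, this being a first-order condition. By assertion I, no differential equation remains to be checked.

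**§22.** *The number of solutions can grow exponentially with the degree.* Let Γ be the curve (cos s, sin s, cos ms). Choose any three or more of the m points of the unit circle at which cos ms = 1, and put v = 1 on the polygon which they span.

Each remaining circular segment has an axis e = (cos c, sin c), where c is a multiple of π/m. On that segment put

$$
v(y)=\cos(mc)\,C_m(y\cdot e),
$$

where C_m is the Chebyshev polynomial defined by C_m(cos t) = cos mt. This has the right boundary values. On the chord it has value 1 and gradient zero.

The graph is therefore C¹, and it is developable by §6. Different polygons give different graphs, so there are at least 2ᵐ − 1 − m − m(m − 1)/2 solutions.

**§23.** *For a boundary which is only C^∞ there can be a continuum of smooth solutions.* Take infinitely many disjoint short arcs J_j of the unit circle. Inside J_j place two disjoint bumps, each a smooth function of the cosine of the angle from its own centre. Let them be mirror images in the axis e_j of J_j, with supports avoiding that axis.

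These boundary values extend to the disc in two ways. Treating the bumps separately gives

$$
A_j(y)=\varphi_j(y\cdot e_j')+\varphi_j(y\cdot e_j''),
$$

where e_j′ and e_j″ are their centres and the two terms have disjoint supports. Joining mirror points by chords gives

$$
B_j(y)=\psi_j(y\cdot e_j).
$$

Both functions are smooth, have degenerate Hessian, and are supported in the segment cut off by J_j. They differ on its axis.

Choose either A_j or B_j for each j, and sum with fixed positive coefficients which decrease sufficiently fast. This gives a continuum of C^∞ solutions of det D²v = 0 on the closed disc, all with the same boundary values.

**§24.** *The C¹ condition cannot be given up even at one boundary point.* The cone over the curve (cos s, sin s, cos 2s), with its vertex at any point of the curve, is the graph of a continuous function on the closed disc. It is analytic in the interior, has degenerate Hessian, and is C¹ except at the vertex. A nonplanar cone determines its vertex, so these graphs are all different.

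*Finally, the bound N < 2n in §20 is exact.* The product of a plane arc with n − 1 circles is a flat n-manifold in ℝ²ⁿ. Its boundary is analytic and depends only on the endpoints of the arc, which may otherwise be varied at will.
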